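\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\pH}{{}^{\mathrm p}\!\mathscr{H}}
\newcommand{\oS}{\overline{S}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
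\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The modular ramified Satake equivalence]{The modular ramified geometric Satake equivalence: a short proof and an exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the ramified geometric Satake equivalence with integral and modular coefficients stated by Achar, Louren\c{c}o, Richarz and Riche. The statement needs one correction: for $\ell=2$ it fails at one of the two kinds of special parahorics of odd unitary groups. We prove it in all other cases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The ramified equivalence}

The geometric Satake equivalence of Mirkovi\'c--Vilonen~\cite{mv} identifies equivariant perverse sheaves on the affine Grassmannian of a split reductive group with representations of the dual group. For $\ell$-adic coefficients it was extended to special parahoric models of nonsplit groups by Zhu~\cite{zhu} in the tame case and by Richarz~\cite{richarz} in general. Achar, Louren\c{c}o, Richarz and Riche~\cite{alrr} stated this extension for integral and modular coefficients, and van den Hove~\cite{vdh} stated a motivic version.

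The purpose of this paper is to give a short proof of the main theorem of~\cite{alrr}. That theorem cannot be proved exactly as stated, because it is false in one family of cases. We determine this family, and prove the theorem everywhere else.

\subsection{Statements}

Let $\F$ be an algebraically closed field, $O=\F[\![t]\!]$ and $F=\F(\!(t)\!)$, and let $I$ be the absolute Galois group of $F$. Let $G$ be a connected reductive group over $F$, let $\cG$ be the parahoric model attached to a special facet, and put $\Gr=LG/L^+\cG$. Fix a prime $\ell$ invertible in $\F$ and a finite extension $\bK$ of $\Q_\ell$, with ring of integers $\bO$, uniformizer $\varpi$ and residue field $\bk$. The letter $\Lambda$ stands for $\bK$, $\bO$ or $\bk$. We write $\sP_\Lambda$ for the category of $L^+\cG$-equivariant perverse $\Lambda$-sheaves on $\Gr$, $\star$ for convolution, $\star^0$ for $\pH^0(-\star-)$, and $\sF$ for total cohomology.

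The group $I$ acts on the dual group $G^\vee$ over $\bO$, preserving a pinning. Let $H=(G^\vee)^I$ be the scheme of fixed points. Representations will always be finitely generated over $\Lambda$. The usual Satake equivalence, followed by nearby cycles, gives an exact monoidal functor
\[
\Psi\colon\Rep(G^\vee_\Lambda)\to\sP_\Lambda\qquad\text{with}\qquad\sF(\Psi V)=V.
\]

If $\operatorname{char}\F\neq2$, a ramified unitary group $\mathrm{PU}_{2n+1}$ with $n\geq1$ has two kinds of special parahorics, with reductive quotients $\mathrm{SO}_{2n+1}$ and $\mathrm{Sp}_{2n}$. We call $(\cG,\ell)$ \emph{obstructed} if $\ell=2$ and $G_{\mathrm{ad}}$ has a factor $\mathrm{Res}_{F'/F}\mathrm{PU}_{2n+1}$ on which $\cG$ induces a parahoric of the first kind.

\begin{thm}\label{thm:main}
Assume that $\Lambda=\bK$, or that $(\cG,\ell)$ is not obstructed. Then $\sF$ lifts to an equivalence of monoidal categories
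\[
(\sP_\Lambda,\star^0)\simto(\Rep(H_\Lambda),\otimes_\Lambda)
\]
which identifies $\Psi$, as a monoidal functor, with restriction from $G^\vee_\Lambda$ to $H_\Lambda$.
\end{thm}

\begin{thm}\label{thm:false}
If $(\cG,\ell)$ is obstructed and $\Lambda$ is $\bO$ or $\bk$, then no equivalence of abelian categories $\sP_\Lambda\cong\Rep(H_\Lambda)$ identifies $\Psi$ with restriction.
\end{thm}

Theorem~\ref{thm:main} without its hypothesis is~\cite[(1.2) and Theorem~9.3]{alrr}. By Theorem~\ref{thm:false}, the hypothesis cannot be weakened.

\subsection{The exception}

The failure is easy to see for $G=\mathrm{PU}_3$. The smallest Schubert variety of positive dimension is the union of a point and a line bundle on $\mathbb P^1$. This bundle has degree $4$ for the first kind of parahoric and degree $1$ for the second. The intersection cohomology modulo $2$ therefore has dimension $2$ in the first case and $3$ in the second. But the corresponding simple $H_{\F_2}$-module is the standard representation of $\mathrm{SL}_3$, of dimension $3$. It is well known that these two varieties differ~\cite{zhu,hr-smooth}; we have not found the consequence modulo $2$ in the literature.

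\begin{rmk}
The step of~\cite{alrr} that we cannot justify lies in the construction of the monoidal structure on $\sF$. The proof of~\cite[Corollary~4.16]{alrr} uses a square from~\cite[\S2.6]{alrr} in which the torsor $LG\to\Gr$ is treated as trivial. The statement of~\cite[Theorem~1.1]{vdh} also makes no exception at $2$, and the example applies to its version for \'etale sheaves.
\end{rmk}

\subsection{Comments on the proof}

The proof in~\cite{alrr} first makes $\sF$ monoidal, compares this structure with fusion, and builds a Hopf algebra. It then identifies the resulting group by reduction to adjoint groups and to Levi subgroups of rank one, using the structure theory of~\cite{fixed}. We need none of these steps. In our argument the monoidal structure comes last.

The abelian category $\sP_\bO$ is the category of comodules over a flat coalgebra $\cC$, and $\Psi$ gives a morphism of coalgebras $\scO(G^\vee)\to\cC$. Over a field, fusion with one point held fixed shows that the \emph{kernel} of this morphism is an ideal. So it defines a subgroup $H'\subset H$, although $\cC$ has no product. The extremal weights of the simple perverse sheaves force $H'$ to contain the reduced root subgroups of $H$. Root subgroups can be nonreduced only for odd unitary groups in characteristic $2$, and there one Chern class decides whether $H'=H$. Finally, the monoidal structure is inherited from $\Psi$.

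Several ingredients are borrowed. The use of nearby cycles is due to Gaitsgory~\cite{gaitsgory} and Zhu~\cite{zhu}, and the family with one fixed point is Gaitsgory's. Section~\ref{sec:weights} and Lemma~\ref{lem:exact} adapt arguments of~\cite{mv} and~\cite[\S VI.3]{fs}. The passage from $\bK$ and $\bk$ to $\bO$ follows~\cite[Lemma~VI.11.3]{fs}, as it does in~\cite{alrr}. The Chern class computation is of the kind made by Juteau~\cite{juteau}. No result of~\cite{alrr}, \cite{fixed} or~\cite{vdh} is assumed, and neither is the $\ell$-adic case of the theorem.

\subsection{Contents}

Section~\ref{sec:recall} lists the results that we quote. Section~\ref{sec:weights} constructs the weight functors and the coalgebra $\cC$, and Section~\ref{sec:conv} treats convolution. The subgroup $H'$ is defined and computed in Section~\ref{sec:subgroup}. Both theorems are proved in Section~\ref{sec:proofs}.

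\section{Affine Grassmannians and nearby cycles}\label{sec:recall}

\subsection{Schubert varieties}\label{ss:schubert}

The group $G$ is quasi-split. Choose a maximal split torus $A$ whose apartment contains our facet, its centralizer $T$, and a Borel subgroup $B=TU$. The relative Weyl group $W_0$ is the group of $I$-fixed elements of the absolute one. It has representatives in $\cG(O)$, and we denote its longest element by $w_0$.

Put $\bbX=X_*(T)_I$, with dominant part $\bbX^+$. The images of the simple coroots form a linearly independent set $\Delta\subset\bbX$, indexed by the $I$-orbits of simple coroots. It defines an order $\leq$ on $\bbX$ and the simple reflections $s_\gamma\in W_0$. Let $2\rho$ be the sum of the positive absolute roots, and put $|\nu|=\langle\nu,2\rho\rangle$. This is a linear form with $|\gamma|=2$ for $\gamma\in\Delta$. Each $\nu\in\bbX$ defines a point $t^\nu\in\Gr$. We use the following facts.

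\begin{enumerate}
\item[(G1)] The $L^+\cG$-orbits are the orbits $\Gr^\lambda$ of the points $t^\lambda$ with $\lambda\in\bbX^+$, and the stabilizers are connected. The orbit $\Gr^\lambda$ has dimension $|\lambda|$, contains $t^\nu$ exactly when $\nu\in W_0\lambda$, and has projective closure $\Gr^{\leq\lambda}=\bigcup_{\mu\leq\lambda}\Gr^\mu$. The connected components of $\Gr$ are indexed by $\bbX/\Z\Delta$. See~\cite{pr,richarz-schubert,richarz}.
\item[(G2)] A regular dominant cocharacter of $A$ defines a Zariski locally linearizable $\mathbb G_{\mathrm m}$-action on $\Gr$, whose fixed points are the $t^\nu$. The attractor $S_\nu$ of $t^\nu$ has $\F$-points $U(F)t^\nu$, and the repeller is $S^-_\nu=w_0S_{w_0\nu}$. See~\cite[Proposition~4.7 and Lemma~5.3]{hr}.
\item[(G3)] The category $\sP_\bK$ is semisimple. This is the standard parity argument; see~\cite[Lemma~1.1]{zhu} and~\cite[Theorem~B]{richarz}.
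\end{enumerate}

The category $\sP_\bK$ is obtained from $\sP_\bO$ by inverting $\ell$, and $\sP_\bk$ is the full subcategory of objects of $\sP_\bO$ killed by $\varpi$. All constructions below are compatible with change of scalars. A \emph{lattice} is an object of $\sP_\bO$ on which $\varpi$ is injective; equivalently, it is an equivariant complex whose derived reduction modulo $\varpi$ is perverse. Over a field, the simple objects are the intersection complexes $\IC_\lambda$ of the varieties $\Gr^{\leq\lambda}$.

\subsection{Nearby cycles}\label{ss:nearby}

Let $\overline O$ be the integral closure of $O$ in an algebraic closure $\overline F$, and put $\oS=\Spec\overline O$, with closed point $s$. We take the following from~\cite[\S\S2--3]{richarz} and its erratum. The group $\cG$ extends to a smooth affine group scheme over a smooth curve $X$ whose completed local ring at some point is $O$. Its Be\u{\i}linson--Drinfeld Grassmannian $\Gr_X$ gives an ind-projective ind-scheme $\Gr_{\oS}$ over $\oS$. An $R$-point of $\Gr_{\oS}$ is given \'etale locally by a class in $\cG(R(\!(z)\!))/\cG(R[\![z]\!])$, where $O\to R[\![z]\!]$ sends $t$ to $t+z$. The special fiber is $\Gr$. The generic fiber is the usual affine Grassmannian of $G_{\overline F}$, compatibly with $T$ and $B$. Its point attached to $\tilde\nu\in X_*(T)$ specializes to $t^\nu$, where $\nu\in\bbX$ is the image of $\tilde\nu$.

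By~\cite{mv}, total cohomology identifies the equivariant perverse sheaves on the generic fiber with $\Rep(G^\vee_\Lambda)$. The tensor structure on this functor is defined by fusion, and the weight spaces are computed on semi-infinite orbits. The action of $I$ on the generic fiber induces its action on $G^\vee$, which preserves a pinning containing the canonical pair $T^\vee\subset B^\vee$; see~\cite[Appendix]{zhu} and~\cite[\S VI.11]{fs}. We put $T_H=(T^\vee)^I$. This is the diagonalizable group with character group $\bbX$.

Every constructible complex on the generic fiber has a unique universally locally acyclic (ULA) extension over $\oS$, and passing to the special fiber of this extension is perverse t-exact~\cite[Theorem~4.1 and Lemma~6.3]{hs}. The ULA property is preserved by base change, smooth pullback, exterior product and proper direct image. A ULA complex on the base itself is lisse.

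Let $\widetilde V$ be the ULA extension of the sheaf attached to $V\in\Rep(G^\vee_\Lambda)$, and let $\Psi V$ be its special fiber. The direct image of $\widetilde V$ to $\oS$ is constant, which gives $\sF(\Psi V)=V$. The convolution of $\widetilde V$ and $\widetilde W$ over $\oS$ is ULA, which gives the monoidal structure on $\Psi$.

\section{Weight functors}\label{sec:weights}

\subsection{Semi-infinite orbits}

Let $\mathcal Z\subset\Gr_{\oS}$ be a projective, finitely presented closed subscheme stable under the positive loop group. Such subschemes exhaust $\Gr_{\oS}$. For $\nu\in\bbX$, let $\Sigma_\nu\subset\mathcal Z$ be the set of points that lie either in $S_\nu$, or in a semi-infinite orbit of the generic fiber indexed by a lift of $\nu$.

\begin{lem}\label{lem:closure}
The set $\mathcal Z_{\leq n}=\bigcup_{|\nu|\leq n}\Sigma_\nu$ is closed, and each $\Sigma_\nu$ with $|\nu|=n$ is open in it.
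\end{lem}

\begin{proof}
Regard $\nu$ as a function on $\mathcal Z$. Let $\omega$ be an $I$-invariant dominant character of $T$. Choose a representation of $G$ with a $B$-eigenvector $v$ of weight $\omega$, and a $\cG$-stable $O$-lattice $E$ in which $v$ is primitive. The condition $g^{-1}v\in z^{-n}E\otimes R[\![z]\!]$ on $g\in\cG(R(\!(z)\!))$ defines a closed subset of $\mathcal Z$. A closed point of either fiber is represented by a loop $g$ in $B$, and then $g^{-1}v=\omega(g)^{-1}v$, where $\omega(g)$ has valuation $\langle\nu,\omega\rangle$. So the sets $\{\langle\nu,\omega\rangle\leq n\}$ are closed. Taking $\omega=2\rho$ gives the first claim.

The character $2N\rho-\omega$ is also dominant for large $N$. Hence $\langle\nu,\omega\rangle$ is locally constant on $\mathcal Z_{\leq n}\smallsetminus\mathcal Z_{\leq n-1}$. The class of $\nu$ modulo $\Z\Delta$ is locally constant too. Indeed, it is so on each fiber, the connected components of $\mathcal Z$ are those of its special fiber because $\oS$ is henselian, and the points $t^{\tilde\nu}$ specialize as in \S\ref{ss:nearby}. These invariants together determine $\nu$.
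\end{proof}

\begin{lem}\label{lem:dim}
If $S_\nu$ meets $\Gr^{\leq\lambda}$, then $w_0\lambda\leq\nu\leq\lambda$ and the intersection has dimension at most $\frac12|\lambda+\nu|$. Likewise $\dim(S_\nu^-\cap\Gr^{\leq\lambda})\leq\frac12|\lambda-\nu|$.
\end{lem}

\begin{proof}
The intersection is nonempty only if $t^\nu\in\Gr^{\leq\lambda}$. This gives $w_0\lambda\leq\nu\leq\lambda$, so $|\lambda+\nu|\geq0$. We argue by induction on $|\nu|$. The intersection is affine, being closed in an invariant affine neighborhood of $t^\nu$. Let $D$ be an irreducible component, of dimension $d>0$. Then $\overline D\smallsetminus D$ has dimension $d-1$. By Lemma~\ref{lem:closure} it lies in the union of the $S_{\nu'}$ with $|\nu'|\leq|\nu|-2$. Hence $d-1\leq\frac12|\lambda+\nu|-1$. For $S^-_\nu$, translate by $w_0$.
\end{proof}

\subsection{Weights of a perverse sheaf}

For $\scF\in\sP_\Lambda$ put $\sF_\nu(\scF)=\sH^{|\nu|}_c(S_\nu,\scF)$. We call $\nu$ a \emph{weight} of $\scF$ if this module is nonzero.

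\begin{prop}\label{prop:weights}
Let $\scF\in\sP_\Lambda$.
\begin{enumerate}
\item We have $\sH^i_c(S_\nu,\scF)\cong\sH^i_{S^-_\nu}(\Gr,\scF)$, and this vanishes for $i\neq|\nu|$. There is a natural isomorphism $\sH^n(\Gr,\scF)\cong\bigoplus_{|\nu|=n}\sF_\nu(\scF)$.
\item Let $Z$ be a closed union of orbits supporting $\scF$. Then $\sF_\nu(\scF)=0$ unless $t^\nu\in Z$. If $\Gr^\lambda$ is open in $Z$ and $\nu\in W_0\lambda$, then $\sF_\nu(\scF)$ is naturally isomorphic to the stalk of $\scF$ on $\Gr^\lambda$.
\item The summand $\sF_\nu(\Psi V)$ of $V$ is the $\nu$-weight space of $T_H$.
\end{enumerate}
In particular $\sF$ is exact and faithful.
\end{prop}

\begin{proof}
(1) The first isomorphism is Braden's theorem~\cite{braden,richarz-Gm}. On $\Gr^\lambda$ the stalks of $\scF$ lie in degrees $\leq-|\lambda|$ and the costalks in degrees $\geq-|\lambda|$. By Lemma~\ref{lem:dim}, the left side therefore vanishes for $i>|\nu|$ and the right side for $i<|\nu|$. The parity of $|\nu|$ is constant on each connected component. So the long exact sequences for the filtration of Lemma~\ref{lem:closure} show that the maps
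\begin{equation}\label{eq:split}
\sH^n(\Gr,\scF)\to\sH^n\Bigl(\bigcup_{|\nu|\leq n}S_\nu,\scF\Bigr)\leftarrow\bigoplus_{|\nu|=n}\sH^n_c(S_\nu,\scF)
\end{equation}
are isomorphisms.

(2) The set $S_\nu\cap Z$ is empty unless $t^\nu\in Z$. In the second situation it lies in the smooth invariant open set $\Gr^\lambda$, so it is an affine space. The cohomology sheaf of $\scF$ is constant on it by (G1).

(3) By Lemma~\ref{lem:closure}, the maps~\eqref{eq:split} are defined for the direct images of $\widetilde V$ to $\oS$. They are isomorphisms on both stalks, by (1) and its counterpart on the generic fiber. They thus decompose the constant sheaf $V$ into direct summands, and these summands are constant.
\end{proof}

\subsection{A coalgebra}

\begin{prop}\label{prop:coalg}
There is a flat $\bO$-coalgebra $\cC$ such that, for each $\Lambda$, the functor $\sF$ identifies $\sP_\Lambda$ with the category of comodules over $\cC_\Lambda=\Lambda\otimes_\bO\cC$ that are finitely generated over $\Lambda$. Every object of $\sP_\bO$ is a quotient of a lattice.
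\end{prop}

\begin{proof}
Let $Z$ be a closed union of finitely many orbits, and let $\sP_Z\subset\sP_\bO$ consist of the sheaves supported on $Z$. Forgetting equivariance has a left adjoint on derived categories. So there is an equivariant complex $Q_\nu$ on $Z$ with $\Hom(Q_\nu,\scF[i])=\sH^{|\nu|+i}_{S^-_\nu}(\Gr,\scF)$ for $\scF\in\sP_Z$. This vanishes for $i\neq0$. Hence $Q_\nu$ lies in nonpositive perverse degrees, and $\pH^0(Q_\nu)$ represents $\sF_\nu$. The exact faithful functor $\sF$ is thus represented by a projective generator. It identifies $\sP_Z$ with the category of finitely generated modules over the finite $\bO$-algebra $R_Z=\mathrm{End}(\sF|_{\sP_Z})$.

We claim that $R_Z$ is free over $\bO$. Let $\Lambda$ be a field, let $j$ be the inclusion of $\Gr^\lambda$, and put $J_!=\pH^0(j_!\Lambda[|\lambda|])$ and $J_*=\pH^0(j_*\Lambda[|\lambda|])$. By Proposition~\ref{prop:weights}(1),
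\[
\sF_\nu(J_!)=\sH_c^{|\lambda+\nu|}(S_\nu\cap\Gr^\lambda,\Lambda).
\]
By Lemma~\ref{lem:dim}, this has a basis indexed by the irreducible components of dimension $\frac12|\lambda+\nu|$. So $d_\lambda=\dim\sF(J_!)$ is the same for $\bK$ and $\bk$, and it equals $\dim\sF(J_*)$ by duality. Over $\bK$ the object $J_!$ is simple by (G3). Hence $R_Z$ has rank $\sum d_\lambda^2$, the sum being over the orbits in $Z$.

Now let $\Gr^\lambda$ be open in $Z$, let $1_\lambda\in R_Z$ be the projection onto $\sF_\lambda$, and put $R=R_Z/\varpi$. By Proposition~\ref{prop:weights}(2) we have $R_{Z\smallsetminus\Gr^\lambda}=R_Z/R_Z1_\lambda R_Z$. For the same reason, over $\bk$ the functor $\sF_\lambda$ is represented by $J_!$ and its dual by $J_*$. So $R1_\lambda$ and $1_\lambda R$ both have dimension $d_\lambda$, and $\dim R1_\lambda R\leq d_\lambda^2$. By induction $\dim R\leq\sum d_\lambda^2$, which proves the claim.

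The projective generator is therefore a lattice. The transition maps between the $R_Z$ are surjective, and we take $\cC=\varinjlim_Z\Hom_\bO(R_Z,\bO)$. The cases of $\bK$ and $\bk$ follow from that of $\bO$.
\end{proof}

Since $\Psi$ is exact and commutes with the forgetful functors, it is induced by a morphism of coalgebras
\[
f_\Lambda\colon\scO(G^\vee_\Lambda)\to\cC_\Lambda .
\]
This morphism sends a matrix coefficient of $V$ to the corresponding matrix coefficient of $\Psi V$, and $f_\Lambda=\Lambda\otimes_\bO f_\bO$.

\section{Convolution}\label{sec:conv}

\subsection{Exactness}

\begin{lem}\label{lem:exact}
Convolution is right t-exact, and t-exact if $\Lambda$ is a field. The convolution of two lattices is a lattice. The convolution of sheaves supported on $\Gr^{\leq\lambda}$ and $\Gr^{\leq\mu}$ is supported on $\Gr^{\leq\lambda+\mu}$.
\end{lem}

\begin{proof}
Consider the multiplication map $m\colon\Gr^\lambda\mathbin{\widetilde\times}\Gr^\mu\to\Gr$. The fiber of the first projection $m^{-1}(S_\nu)\to\Gr^\lambda$ over a point $ut^\kappa\in S_\kappa$ is isomorphic to $S_{\nu-\kappa}\cap\Gr^\mu$. By Lemma~\ref{lem:dim}, $m^{-1}(S_\nu)$ is empty unless $\nu\leq\lambda+\mu$, and it has dimension at most $\frac12|\lambda+\mu+\nu|$. Taking $\nu=w_0\xi$, we see that the fibers of $m$ over $\Gr^\xi$ have dimension at most $\frac12|\lambda+\mu-\xi|$. So multiplication is stratified semismall, and its direct image is t-exact on twisted products~\cite[Lemma~4.3]{mv}. The exterior product is right t-exact, and t-exact over a field. The claim on lattices follows by reduction modulo $\varpi$.
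\end{proof}

\subsection{Fusion with one point held fixed}

\begin{lem}\label{lem:fusion}
Let $V,W\in\Rep(G^\vee_\Lambda)$ be free over $\Lambda$. There are graded isomorphisms
\[
\sF(\scF)\otimes W\simto\sF(\scF\star\Psi W),\qquad V\otimes\sF(\scG)\simto\sF(\Psi V\star\scG),
\]
natural in $\scF,\scG\in\sP_\Lambda$. For $\scF=\Psi V$ and $\scG=\Psi W$, both are the isomorphism induced by $\Psi(V\otimes W)\cong\Psi V\star\Psi W$.
\end{lem}

\begin{proof}
Consider the space of two successive modifications of the trivial torsor, at points $x_1$ and $x_2$ of $X$. It is ind-proper over $X^2$. Over the diagonal it is the convolution space of $\Gr_X$, and away from the diagonal it is $\Gr_X\times\Gr_X$; see~\cite[\S5]{mv} and~\cite{gaitsgory}. Pull it back to
\[
Y=s\times\oS,\qquad Y=\oS\times s,\qquad\text{or}\qquad Y=\oS\times_\F\oS,
\]
and form the twisted product of $(\scF,\widetilde W)$, of $(\widetilde V,\scG)$, or of $(\widetilde V,\widetilde W)$ respectively.

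This complex is ULA over $Y$, so its total cohomology is a local system on $Y$. On the nonempty open set where $x_1\neq x_2$, the twisted product is the exterior product, and the K\"unneth formula trivializes the local system. The scheme $Y$ is normal and irreducible, since $\F$ is algebraically closed. So the trivialization extends uniquely to $Y$. In the first two cases, its stalk at $(s,s)$ gives the required natural isomorphisms.

By uniqueness, the trivialization on $\oS\times\oS$ restricts to those on $s\times\oS$ and $\oS\times s$, with $\scF=\Psi V$ and $\scG=\Psi W$. On the diagonal $\oS$, the local system is the cohomology of the ULA extension attached to $V\otimes W$. Our group scheme is \'etale locally constant near the generic point of $X$. So at the generic point of the diagonal, the trivialization is the one that defines the tensor structure on total cohomology in~\cite[\S6]{mv}. Specializing along the diagonal gives the last claim.
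\end{proof}

\subsection{Simple objects}

\begin{lem}\label{lem:simple}
If $\Lambda$ is a field, every $\IC_\lambda$ is a subquotient of some $\Psi V$.
\end{lem}

\begin{proof}
First let $\Lambda=\bK$. Let $\tilde\mu\in X_*(T)$ be dominant, with image $\mu\in\bbX$, and let $V(\tilde\mu)$ be the simple module of highest weight $\tilde\mu$. The weights of $\Psi V(\tilde\mu)$ are $\leq\mu$ and include $\mu$. So its support is $\Gr^{\leq\mu}$, by Proposition~\ref{prop:weights}.

Choose any lift $\tilde\lambda$ of $\lambda$, and choose $\tilde\mu$ so that $\tilde\lambda+\tilde\mu$ is dominant too. The sheaf $\IC_\lambda\star\Psi V(\tilde\mu)$ is supported on $\Gr^{\leq\lambda+\mu}$, and by Lemma~\ref{lem:fusion} it has cohomology in degree $|\lambda+\mu|$. Hence it has $\IC_{\lambda+\mu}$ as a summand, and so does $\Psi V(\tilde\lambda+\tilde\mu)$. Since $\Psi$ is monoidal, it preserves duals. Therefore
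\[
\Hom\bigl(\IC_\lambda,\Psi(V(\tilde\lambda+\tilde\mu)\otimes V(\tilde\mu)^*)\bigr)=\Hom\bigl(\IC_\lambda\star\Psi V(\tilde\mu),\Psi V(\tilde\lambda+\tilde\mu)\bigr)\neq0 .
\]

For $\Lambda=\bk$, take $V$ free over $\bO$ such that $\Psi V_\bK$ contains the simple object attached to $\lambda$. Let $\scF\subset\Psi V$ be the corresponding saturated subobject. Then $\scF/\varpi\subset\Psi(V/\varpi)$ has support $\Gr^{\leq\lambda}$, so $\IC_\lambda$ is one of its composition factors.
\end{proof}

\section{A subgroup of the dual group}\label{sec:subgroup}

In this section $\Lambda$ is a field, and we omit it from the notation for groups.

\subsection{Definition}

\begin{prop}\label{prop:subgroup}
The kernel of $f_\Lambda$ is the ideal of a closed subgroup scheme $H'$ with $T_H\subset H'\subset H$. The category $\Rep(H')$ is a full subcategory of $\sP_\Lambda$. It is closed under subquotients and contains all $\Psi V$ and all $\IC_\lambda$. The $T_H$-weight spaces of its objects are given by the $\sF_\nu$.
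\end{prop}

\begin{proof}
Every function on $G^\vee$ is a matrix coefficient $c_{\xi,v}$, with $v\in V$ and $\xi\in V^*$ for some $V$. It lies in $\ker f_\Lambda$ if and only if there is a subobject $\scF\subset\Psi V$ such that $\sF(\scF)$ contains $v$ and is killed by $\xi$. Suppose that this holds, and let $c_{\zeta,w}$ be a matrix coefficient of $W$. By Lemmas~\ref{lem:exact} and~\ref{lem:fusion}, $\scF\star\Psi W$ is a subobject of $\Psi(V\otimes W)$ with cohomology $\sF(\scF)\otimes W$. So the product $c_{\xi,v}c_{\zeta,w}=c_{\xi\otimes\zeta,v\otimes w}$ lies in the kernel.

Thus $\ker f_\Lambda$ is an ideal. It is also a coideal, hence a Hopf ideal, because $\scO(G^\vee)$ is commutative~\cite{nichols}. It defines a subgroup $H'$, and $\scO(H')$ is a subcoalgebra of $\cC_\Lambda$. With Lemma~\ref{lem:simple}, this gives the claims on $\Rep(H')$.

Each $\sigma\in I$ acts on $\Gr_{\oS}$, trivially on the special fiber. This gives an isomorphism $\Psi(\sigma^*V)\cong\Psi V$ which is the identity on the underlying module $V$. Hence $\ker f_\Lambda$ contains the functions $c-\sigma c$. These generate the ideal of $H$, so $H'\subset H$.

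The decomposition $\sF=\bigoplus\sF_\nu$ defines a morphism of coalgebras $\cC_\Lambda\to\scO(T_H)$. By Proposition~\ref{prop:weights}(3), its composite with $f_\Lambda$ is restriction of functions. This gives $T_H\subset H'$ and the last claim.
\end{proof}

\subsection{Root subgroups of the fixed points}\label{ss:root}

Let $N$ and $N^-$ be the unipotent radicals of $B^\vee$ and of its opposite. For $\gamma\in\Delta$, let $N_{\pm\gamma}$ be the subgroup generated by the root subgroups whose roots map to positive multiples of $\pm\gamma$ in $\bbX$. The torus $T_H$ grades $\scO(N^-)$ by $\mathbb N\Delta$; we give the coordinate on the root subgroup of $-\alpha$ the degree which is the image of $\alpha$.

The simple roots of $G^\vee$ above $\gamma$ form one $I$-orbit. Their Dynkin diagram is therefore a union of copies of $\mathsf A_1$ or of copies of $\mathsf A_2$, and we call this the \emph{type} of $\gamma$. In type $\mathsf A_1$ we have $N_{\pm\gamma}^I\cong\mathbb G_{\mathrm a}$. In type $\mathsf A_2$, the group $N_{\pm\gamma}^I$ consists of the fixed points of the pinned involution on unipotent triangular $3\times3$ matrices. If $y$ is the corner entry, this involution is $(x,y,z)\mapsto(z,xz-y,x)$. So, as in~\cite[\S2.3]{fixed},
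\[
N^I_{\pm\gamma}\cong\Spec\Lambda[x,y]/(x^2-2y).
\]
In all cases $N^I_{\pm\gamma}$ is a geometrically irreducible curve. It is reduced unless $\gamma$ has type $\mathsf A_2$ and $\operatorname{char}\Lambda=2$. In that case $x$ is a homomorphism onto $\alpha_2$. Its kernel is the reduced subgroup, whose Lie algebra has weight $\pm2\gamma$.

\begin{lem}\label{lem:generation}
If $H'$ contains all the groups $(N^I_{\pm\gamma})_{\mathrm{red}}$, then every element of $W_0$ has a representative in $H'(\overline\Lambda)$. If $H'$ contains all the $N^I_{\pm\gamma}$, then $H'=H$.
\end{lem}

\begin{proof}
We work over $\overline\Lambda$. By uniqueness, the factors in the Bruhat normal form of a point of $H$ are fixed by $I$. Apply this to a point $u\neq1$ of $N^I_{-\gamma}$, inside the Levi subgroup attached to $\gamma$. We get $u=u'nu''$, where $u',u''$ are points of $N_\gamma^I$ and $n$ represents a nontrivial $I$-fixed element of the Weyl group of this Levi subgroup. That element is $s_\gamma$, and $n$ lies in $H'$. This proves the first claim.

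Every relative root of $G$ is $W_0$-conjugate to a positive multiple of a simple one. Hence $N$ is, as a scheme, a product of $W_0$-conjugates of the groups $N_\gamma$. These conjugates are $I$-stable, so $N^I$ is a product of conjugates of the $N_\gamma^I$. The same holds for $N^-$. Thus $H'$ contains the open subscheme $(N^-)^IT_HN^I$ of $H$. By the Bruhat decomposition it also contains $H(\overline\Lambda)$. Hence $H'=H$.
\end{proof}

\subsection{The reduced root subgroups}

\begin{lem}\label{lem:cell}
If $\lambda-\beta$ is a weight of $\IC_\lambda$, then $\scO(H'\cap N^-)$ is nonzero in degree $\beta$.
\end{lem}

\begin{proof}
We first show that $T_H$ meets every connected component of $H'$. Let $E$ be the regular representation of $H'/H'^\circ$. The cocharacter $2\rho$ of $T_H$ factors through $H'^\circ$, so every weight $\nu$ of $E$ has $|\nu|=0$. By Proposition~\ref{prop:weights}(2), the perverse sheaf $E$ is supported on orbits of dimension $0$. Its part of weight zero is then a sum of copies of $\IC_0$, which is the trivial representation. So every $T_H$-invariant function on $H'/H'^\circ$ is constant, as required.

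Next we recall why $H'\cap N^-B^\vee=(H'\cap N^-)(H'\cap B^\vee)$ as schemes; cf.~\cite[Proposition~2.1.8]{cgp}. By Chevalley's theorem, $H'$ is the stabilizer of a line in a $G^\vee$-module. A generator $w$ of this line is homogeneous for $2\rho$. If $ub\in N^-B^\vee$ is a point of $H'$ with values in any ring, then $bw$ is a multiple of $u^{-1}w$. The first vector has no component of degree below that of $w$, and the second has none above. So both lie on the line.

This open subscheme meets every component of $H'$, and $H'$ has no embedded points. It is therefore schematically dense. Let $v\neq0$ be a vector of weight $\lambda$ in the $H'$-module $\IC_\lambda$. All weights are $\leq\lambda$, and $\lambda$ has multiplicity one, so $H'\cap B^\vee$ preserves the line of $v$. Let $\xi$ be a nonzero linear form on the weight space of $\lambda-\beta$, extended by zero on the others. As $\IC_\lambda$ is simple, the function $g\mapsto\xi(gv)$ on $H'$ is nonzero. It is then nonzero on $H'\cap N^-$, where it has degree $\beta$.
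\end{proof}

\begin{lem}\label{lem:reduced}
The group $H'$ contains $(N^I_{\pm\gamma})_{\mathrm{red}}$ for every $\gamma\in\Delta$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:weights}(2), $s_\gamma\lambda=\lambda-m\gamma$ is a weight of $\IC_\lambda$, and $m$ is unbounded as $\lambda$ varies. So $\scO(H'\cap N^-)$ is nonzero in degree $m\gamma$ for infinitely many $m$. The ideal of $N_{-\gamma}$ in $\scO(N^-)$ is generated by coordinates whose degrees involve other elements of $\Delta$, so it vanishes in these degrees. Hence $\scO(H'\cap N_{-\gamma})$ is infinite-dimensional. Thus $H'\cap N_{-\gamma}$ is a closed subscheme of positive dimension in the irreducible curve $N^I_{-\gamma}$. The same argument with lowest weights treats $N_\gamma$.
\end{proof}

\subsection{Odd unitary groups in characteristic 2}\label{ss:unitary}

Assume that $\operatorname{char}\Lambda=2$, so that $\operatorname{char}\F\neq2$. The elements $\gamma\in\Delta$ of type $\mathsf A_2$ correspond to the factors $\mathrm{Res}_{F'/F}\mathrm{PU}_{2n+1}$ of $G_{\mathrm{ad}}$. Fix one of them. Its relative roots are $\pm\epsilon_i\pm\epsilon_j$, $\pm\epsilon_i$ and $\pm2\epsilon_i$, with $1\leq i,j\leq n$ and $i\neq j$. The images in $\bbX$ of its coroots are $\pm e_i\pm e_j$, $\pm e_i$ and $\pm2e_i$. Those in $\Delta$ are $e_1-e_2,\dots,e_{n-1}-e_n$ and $e_n=\gamma$.

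Rescale the valuation so that $\langle e_i,\epsilon_j\rangle=\delta_{ij}$, and put the origin of the apartment in our facet. By~\cite[\S1.15]{tits}, the affine roots of this factor are $\pm\epsilon_i\pm\epsilon_j+\Z$ together with one of the following two sets:
\begin{align*}
&\pm\epsilon_i+\Z,&&\pm2\epsilon_i+1+2\Z,\tag{B}\\
&\pm\epsilon_i+\tfrac12+\Z,&&\pm2\epsilon_i+2\Z.\tag{C}
\end{align*}
The reductive quotient of the parahoric is $\mathrm{SO}_{2n+1}$ in case (B) and $\mathrm{Sp}_{2n}$ in case (C). Put $\theta=e_1$. This is the dominant conjugate of $\gamma$, and $|\theta|=2n$.

\begin{lem}\label{lem:chern}
The weights of $\IC_\theta$ are the $\pm e_i$ in case \textup{(B)}. In case \textup{(C)} they are the $\pm e_i$ and $0$.
\end{lem}

\begin{proof}
Put $Y=\Gr^\theta$. We have $\Gr^{\leq\theta}=Y\sqcup\{t^0\}$, so by Proposition~\ref{prop:weights}(2) only the weight $0$ is in question. As $|e_i|\neq0$, its weight space is $\sH^0(\Gr,\IC_\theta)$. The sheaf $\IC_\theta$ is the image of $\pH^0(j_!\Lambda[2n])\to\pH^0(j_*\Lambda[2n])$, where $j$ is the inclusion of $Y$. The other perverse cohomology sheaves of these two complexes are supported at $t^0$, so they do not affect $\sH^0$. Since $\sF$ is exact, $\sF_0(\IC_\theta)$ is the image of
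\begin{equation}\label{eq:form}
\sH^{2n}_c(Y,\Lambda)\to\sH^{2n}(Y,\Lambda).
\end{equation}

The affine root subgroups of $L^+\cG$ that move $t^\theta$ are those attached to the affine roots $b+m$ with $0\leq m<\langle\theta,b\rangle$. Exactly one of these has $m>0$. It is $2\epsilon_1+1$ in case (B) and $\epsilon_1+\frac12$ in case (C). Dividing by the pro-unipotent radical of $L^+\cG$ therefore makes $Y$ an $\mathbb A^1$-bundle over the flag variety $Q$ of the reductive quotient attached to $\theta$. This bundle is a torsor under a homogeneous line bundle $\mathcal L$, on whose fiber at the base point $A$ acts by $2\epsilon_1$ in case (B) and by $\epsilon_1$ in case (C). By the Thom isomorphism, \eqref{eq:form} is multiplication by the Euler class
\[
c_1(\mathcal L)\colon\sH^{2n-2}(Q,\Lambda)\to\sH^{2n}(Q,\Lambda).
\]
In case (B) the bundle $\mathcal L$ is a square, so this map is zero. In case (C) we have $Q=\mathbb P^{2n-1}$ and $\mathcal L$ generates its Picard group, so the map is an isomorphism of lines.
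\end{proof}

\begin{prop}\label{prop:equal}
We have $H'=H$, except possibly when $\Lambda=\bk$ and $(\cG,\ell)$ is obstructed.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:generation} and~\ref{lem:reduced}, it is enough to show that $H'\supset N^I_{\pm\gamma}$ when this group is not reduced. We are then in the setting of this subsection, and in case (C) by assumption.

By Lemmas~\ref{lem:chern} and~\ref{lem:cell}, $\scO(H'\cap N^-)$ is nonzero in degree $e_1$. This graded algebra is generated by lifts of a homogeneous basis of its cotangent space at the identity. So $e_1$ is a sum of elements $\beta>0$ such that $-\beta$ is a weight of $\Lie H'$. Each $\beta$ is the image of a coroot of our factor. The sum of the coordinates of $e_1$ is odd, so some $\beta$ is an $e_i$.

Conjugating by representatives of $W_0$ in $H'(\overline\Lambda)$, we find that $\pm\gamma$ are weights of $\Lie H'$. So $H'\cap N_{\pm\gamma}$ is strictly larger than $(N^I_{\pm\gamma})_{\mathrm{red}}$. It equals $N^I_{\pm\gamma}$, because $\alpha_2$ has no proper nontrivial subgroup.
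\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The equivalence of abelian categories}\label{ss:abelian}

By (G3) and Proposition~\ref{prop:subgroup}, $\Rep(H'_\bK)$ is all of $\sP_\bK$. So by Proposition~\ref{prop:equal}, $f_\bK$ induces an isomorphism $\scO(H_\bK)\simto\cC_\bK$. Since $\cC$ is flat, $f_\bO$ factors through a morphism
\[
\bar f\colon\scO(H_\bO)\to\cC
\]
whose kernel and cokernel are torsion.

Assume that $(\cG,\ell)$ is not obstructed. Then $\bar f$ is injective modulo $\varpi$, by Proposition~\ref{prop:equal}. Suppose that $\varpi c=\bar f(a)$. Then $a=\varpi a'$ for some $a'$, and $c=\bar f(a')$ since $\cC$ is flat. Hence the cokernel of $\bar f$ has no torsion, and so vanishes. Taking $c=0$ shows that the kernel is $\varpi$-divisible. It is also killed by a power of $\varpi$, being a torsion ideal in a noetherian ring. So $\bar f$ is an isomorphism, and in particular $H_\bO$ is flat.

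Under the hypothesis of Theorem~\ref{thm:main}, Proposition~\ref{prop:coalg} now shows that $\sF$ gives an equivalence $\sP_\Lambda\simto\Rep(H_\Lambda)$ which identifies $\Psi$ with restriction.

\subsection{The monoidal structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to construct natural $H$-equivariant isomorphisms
\[
\phi_{\scF,\scG}\colon\sF(\scF)\otimes\sF(\scG)\simto\sF(\scF\star^0\scG)
\]
that respect the associativity and unit constraints and extend the monoidal structure of $\Psi$.

\emph{The case $\Lambda=\bK$.} For $\scF=\Psi V$ and $\scG=\Psi W$, the monoidal structure of $\Psi$ provides equivariant isomorphisms that respect the constraints. By Lemma~\ref{lem:fusion}, they are natural in each variable for \emph{all} morphisms of $\sP_\bK$ between such objects. Every object is a direct summand of some $\Psi V$. So they extend uniquely to $\sP_\bK$, with the same properties. By naturality, $\phi_{\scF,\Psi W}$ is the isomorphism of Lemma~\ref{lem:fusion}.

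\emph{The case $\Lambda=\bO$.} Fix a lattice $\scF$. Call a lattice $\scG$ \emph{good} if the isomorphism $\phi$ over $\bK$ maps $\sF(\scF)\otimes\sF(\scG)$ onto $\sF(\scF\star\scG)$. Both modules are free, and both are exact in $\scG$ on short exact sequences of lattices, by Lemma~\ref{lem:exact}. Hence saturated subobjects and torsion-free quotients of good lattices are good. By Lemma~\ref{lem:fusion}, $\Psi W$ is good whenever $W$ is free.

Now let $M$ be any $H_\bO$-module that is free over $\bO$. The coaction embeds $M$ in $M\otimes\scO(H_\bO)$ as an $\bO$-direct summand, equivariantly for the action on the second factor. The inverse image $M'$ of $M$ in $M\otimes\scO(G^\vee_\bO)$ is thus a saturated $H_\bO$-submodule which surjects onto $M$. Choose a finitely generated $G^\vee_\bO$-submodule $W\subset M\otimes\scO(G^\vee_\bO)$ containing lifts of generators of $M$. Then $M$ is a quotient of the saturated submodule $M'\cap W$ of $W$. By \S\ref{ss:abelian}, all lattices are therefore good.

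This defines $\phi$ on lattices, where it inherits the required properties from the case of $\bK$. Every object has a presentation by lattices, by Proposition~\ref{prop:coalg}, and both sides of $\phi$ are right exact in each variable. So $\phi$ extends uniquely to $\sP_\bO$, with the same properties.

\emph{The case $\Lambda=\bk$.} Restrict to the objects killed by $\varpi$. On these, the product $\star^0$ over $\bO$ is the convolution over $\bk$.
\end{proof}

\subsection{The obstructed case}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Suppose that such an equivalence exists, and let $V$ be a $G^\vee_\bk$-module. Then $V|_{H_\bk}$ has the same length as $\Psi V$, which by Proposition~\ref{prop:subgroup} is the length of $V|_{H'_\bk}$. So the composition factors of $V|_{H_\bk}$ remain simple over $H'_\bk$. By Lemma~\ref{lem:simple}, every $\IC_\lambda$ over $\bk$ is then the restriction of an $H_\bk$-module.

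Choose $\gamma$ as in \S\ref{ss:unitary}, in case (B). Let $u^\pm$ be the sum of the root vectors of the pinning attached to the roots $\pm\alpha$, where $\alpha$ runs over the simple roots of $G^\vee$ above $\gamma$. These vectors lie in $\Lie H_\bk$ and have weights $\pm\gamma$. Their bracket is the sum of the corresponding coroots, and it acts on the weight $\gamma$ by $2-1=1$. So an $H_\bk$-module that has the weight $\gamma$ also has the weight $2\gamma$ or the weight $0$. By Lemma~\ref{lem:chern}, $\IC_\theta$ has the weight $\gamma$ and neither of the other two. This is a contradiction.
\end{proof}

\begin{rmk}
In the obstructed case for $G=\mathrm{PU}_3$, there is no monoidal equivalence $\sP_\bk\cong\Rep(H_\bk)$ at all. Here $\bbX=\Z\gamma$. For either parahoric, the $m$-th convolution power of $\IC_\gamma$ is supported on $\Gr^{\leq m\gamma}$. Its cohomology in degree $2m$ is a line, by the Leray spectral sequence, so it contains $\IC_{m\gamma}$ exactly once. The Grothendieck ring is therefore a polynomial ring, and $\IC_\gamma$ is the only simple object whose class generates it.

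The standard object $J_!$ attached to $\gamma$ is projective among sheaves on $\Gr^{\leq\gamma}$, and its cohomology has dimension $3$. So by Lemma~\ref{lem:chern}, $\Ext^1(\IC_\gamma,\IC_0)$ is nonzero in case (B) and zero in case (C). The two monoidal categories are thus inequivalent, and the second one is $\Rep(H_\bk)$ by Theorem~\ref{thm:main}.
\end{rmk}

\end{document}
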